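\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\qed}{\hfill $\square$ \medskip}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\def\Proof{\noindent{\bf Proof.}\quad}

\begin{document}
\title{Shrinkage for all convex losses and all future designs in the regression problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear regression with $d$ coefficients when the training design is random, with a known distribution whose density is bounded below on an open set.

First, for $d\geq 4$, we construct one estimator that is at least as good as least squares under every convex loss function and at every value of the coefficients. It is unbiased whenever least squares is, and its covariance matrix is strictly smaller. The errors may have any spherically symmetric distribution. If the density of the design is bounded below near the origin, they may have any distribution independent of the design.

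Next, for Normal errors and $d\geq 3$, we construct a prior depending only on the training design whose Bayesian predictive density dominates that of the uniform prior under the Kullback-Leibler risk for every future design, including a single future observation.

Finally, we prove under moment conditions that both dimensions are sharp. For $d\leq 3$, not even one coefficient can be improved under all convex losses.
\end{abstract}

\section{Introduction}

Let the observations follow the linear model
\begin{equation}
y=X\beta+\varepsilon,
\label{eq:model}
\end{equation}
where $\beta\in\R^d$ is unknown, $X$ is a random $n\times d$ matrix that has rank $d$ almost surely, and the error vector $\varepsilon$ is independent of $X$. The distribution of $X$ is known, as it is when the design is drawn by the experimenter. Put
$$
A:=(X^\top X)^{-1},\qquad b:=AX^\top y,\qquad v:=|y-Xb|^2,\qquad z:=b-\beta .
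$$
Thus $b$ is the least squares estimator. Future responses are given by $\tilde y=\tilde X\beta+\tilde\varepsilon$, where the future design $\tilde X$ has any number of rows.

An estimator $\delta$ is evaluated by the risk $E_\beta L(\delta-\beta)$ for a convex loss function $L$. When $\varepsilon$ and $\tilde\varepsilon$ are independent standard Normal vectors, a predictive density $\hat p$ is evaluated by the Kullback-Leibler (KL) risk
\begin{equation}
R_{\rm KL}(\hat p,\beta;\tilde X):=
E_\beta\, D\big(p(\,\cdot\,|\tilde X,\beta)\,\big\|\,\hat p(\,\cdot\,|\tilde X,X,y)\big).
\label{eq:KL}
\end{equation}
Both expectations are over $X$ and $y$. We write $p_\pi$ for the Bayesian predictive density with prior $\pi$, and $p_{\rm I}$ for the one with the uniform prior.

Shrinkage improves on $b$ under a given positive definite quadratic loss when $d\geq3$ \citep{stein1956}. The corresponding result for $p_{\rm I}$ is due to \citet{komaki2001} and \citet{glx2006}. It was carried over to regression by \citet{gx2008} and \citet{kk2008}. There the natural shrinkage prior depends on $\tilde X$, and $\tilde X$ must have rank at least three. To obtain a prior free of $\tilde X$, \citet{kk2008} considered the risk averaged over rotation invariant distributions of $X$ and $\tilde X$, and they pointed out that this assumption can be unrealistic. The underlying question is whether one can improve on the standard procedure without knowing what will be predicted, or how the error will be measured.

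For a fixed design and Normal errors, the answer for estimation is no. Each contrast $\xi^\top b$ is admissible under squared error, so shrinkage only trades one contrast against another; see \citet{deluca2021} for a recent account. \citet{hwang1985} and \citet{bh1989} studied domination under all nondecreasing functions of the Euclidean error, but there the norm is fixed in advance.

A random design gives more room. \citet{stein1960} and \citet{baranchik1973} studied shrinkage with Normal covariates. \citet{brown1990} discovered that the least squares intercept is inadmissible in the presence of three or more random Normal covariates, although it is admissible given the design. \citet{shaffer1991} showed that the Gauss-Markov theorem can fail when the distribution of $X$ is known. \citet{spiess2017} reduced the variance of a treatment coefficient, without introducing bias, by shrinking three or more Normal controls. The results of Brown and Spiess are the closest to ours. Each improves a chosen part of the parameter under a quadratic loss, by shrinking the other part.

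Here we show that nothing has to be chosen. For $d\geq4$ there is a single estimator $\delta$ such that
$$
E_\beta L(\delta-\beta)\leq E_\beta L(b-\beta)
\quad\mbox{for every $\beta$ and every convex $L$}
$$
(Theorem \ref{thm:main}). It improves every coefficient, every contrast and every point prediction at once, under squared, absolute, quantile or any other convex loss. For Normal covariates, among others, this needs no assumption on the distribution of $\varepsilon$. For $d\geq 3$, a single prior improves on $p_{\rm I}$ for every nonzero $\tilde X$ (Theorem \ref{thm:KL}). Theorems \ref{thm:three} and \ref{thm:two} show that the dimensions four and three cannot be lowered. In particular, the critical dimension for all convex losses is one more than Stein's.

Throughout, $|\cdot|$ is the Euclidean norm. For symmetric matrices, $\langle B,B'\rangle=\tr(BB')$, $\|\cdot\|$ is the associated norm, and $\diff A$ and $\nabla_A$ are the associated Lebesgue measure and gradient. The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on $\beta$, $L$, $\tilde X$ or the tuning constants $\kappa$ and $K$.

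\section{Estimators independent of the loss function}
\label{sec:convex}

We use one of two conditions on the design. In each, $U$ is some nonempty open set of positive definite matrices.
\begin{itemize}
\item[(A)] The distribution of $A$ is bounded below by a positive multiple of Lebesgue measure on $U$.
\item[(B)] The distribution of $X$ is bounded below by a positive multiple of Lebesgue measure on $\{X:(X^\top X)^{-1}\in U\}$.
\end{itemize}
Condition (B) implies (A). Examples are given in Section \ref{sec:application}.

Choose $A_0\in U$, and replace $X$, $\tilde X$ and $\beta$ by $XA_0^{1/2}$, $\tilde XA_0^{1/2}$ and $A_0^{-1/2}\beta$. This preserves the conditions and the class of convex losses. So we may assume that
$$
\K:=\{A:\|A-I\|\leq\tau\}\subset U\qquad\mbox{for some }0<\tau\leq 1/2 .
$$

\begin{lemma}
\label{lem:weight}
Under {\rm (A)}, there are $c_0>0$ and a function $0\leq\omega(X)\leq1$, vanishing unless $A\in\K$, such that
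\begin{equation}
E[\omega(X)F(A)]=c_0\int_\K F(A)\,\diff A
\label{eq:weight}
\end{equation}
for all bounded measurable $F$. Under {\rm (B)}, $\omega$ can be chosen so that the measure $\omega(X)P(\diff X)$ is also invariant under $X\mapsto OX$ for every orthogonal $n\times n$ matrix $O$.
\end{lemma}

\Proof
Under (A), take the Radon-Nikodym derivative of $c_01_\K\,\diff A$ with respect to the distribution of $A$, with $c_0$ small. For (B), recall that the image of $\diff X$ under $X\mapsto A$ is a multiple of $(\det A)^{-(n+d+1)/2}\diff A$. Take the derivative of $c1_\K(A)(\det A)^{(n+d+1)/2}\diff X$ with respect to $P(\diff X)$, with $c$ small.
\qed

Let $n>d$, $k:=n-d$ and $m:=n+d^2$. Define
\begin{align*}
w(A)&:=(\tau^2-\|A-I\|^2)_+^m,\\
G(A)&:=\nabla_Aw-\tr(\nabla_Aw)I\\
&\phantom{:}=2m(\tau^2-\|A-I\|^2)_+^{m-1}\{\tr(A-I)I-(A-I)\},
\end{align*}
and $h(b,v):=vb/(v+|b|^2)$, with $h=0$ if $v=0$. Our estimator is
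\begin{equation}
\delta:=b+\kappa\,\omega(X)\,G(A)\,h(b,v).
\label{eq:delta}
\end{equation}
The vector $h$ is a correction of James-Stein type. The matrix $G$ averages to zero over $\K$, so the correction shrinks for some designs and expands for others.

\begin{theorem}
\label{thm:main}
Let $n>d\geq4$. Assume either
\begin{itemize}
\item[(i)] condition {\rm (A)}, with $\varepsilon$ spherically symmetric, or
\item[(ii)] condition {\rm (B)}, with $\varepsilon$ arbitrary and $\omega$ chosen as in the second part of Lemma \ref{lem:weight}.
\end{itemize}
There is $\kappa_0=\kappa_0(n,d,\tau)>0$ such that, for $0<\kappa\leq\kappa_0$, the estimator (\ref{eq:delta}) satisfies
\begin{equation}
E_\beta L(\delta-\beta)\leq E_\beta L(b-\beta)
\label{eq:main}
\end{equation}
for every $\beta\in\R^d$ and every convex $L:\R^d\to[0,\infty)$.

The inequality is strict if its right-hand side is finite, $P(\varepsilon\neq0)>0$, and $L$ is not affine on any neighborhood of $0$. If $E|z|<\infty$, then $E_\beta\delta=E_\beta b$.
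\end{theorem}

The estimator does not involve the distribution or the scale of the errors. In case (ii), the theorem holds even for each fixed vector $\varepsilon$.

The proof rests on two identities. Together they show that the term of first order in $\kappa$ involves $L$ only through its Hessian, and has the right sign.

\begin{lemma}
\label{lem:div}
Let $L$, $f$ and $q$ be smooth functions on $\R^d$, with $q$ compactly supported, and let $H:=(\Delta f)I-\nabla^2f$. Then
$$
\int \nabla L^\top\{(\Delta q)I-\nabla^2q\}\nabla f\,\diff z
=-\int\langle H,\nabla^2L\rangle\, q\,\diff z .
$$
\end{lemma}

\Proof
Subscripts denote partial derivatives, and repeated indices are summed. Integration by parts in $z_j$ gives
\begin{align*}
\int (L_if_iq_{jj}-L_if_jq_{ij})
&=\int(-L_{ij}f_iq_j-L_if_{ij}q_j+L_{ij}f_jq_i+L_if_{jj}q_i)\\
&=\int \nabla L^\top H\,\nabla q ,
\end{align*}
because the two terms with $L_{ij}$ cancel. The divergence of the $i$th row of $H$ is $f_{jji}-f_{ijj}=0$. One more integration by parts gives the result.
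\qed

For fixed $\beta$ and $v>0$, we have $h(\beta+z,v)=\nabla f(z)$ with $f(z)=\frac v2\log(v+|\beta+z|^2)$. Writing $b=\beta+z$, the corresponding matrix is
\begin{align}
H(b,v)&=\frac{v}{v+|b|^2}\left\{\Big(d-1-\frac{2|b|^2}{v+|b|^2}\Big)I+\frac{2bb^\top}{v+|b|^2}\right\}\nonumber\\
&\succeq\frac{(d-3)v}{v+|b|^2}\,I .
\label{eq:H}
\end{align}
This is the source of the condition $d\geq4$.

Let $Q:=z^\top A^{-1}z$, and define the finite measure
$$
\diff\mu:=1_\K(A)\,(\det A)^{-1/2}\,1_{\{Q<1\}}(1-Q)^{k/2-1}\,\diff z\,\diff A .
$$

\begin{lemma}
\label{lem:first}
For every smooth $L$ and every $\beta$,
\begin{align*}
&\int\nabla L(z)^\top G(A)\,h(\beta+z,1-Q)\,\diff\mu\\
&\quad=-\frac14\iint\frac{w(A)}{(\det A)^{1/2}}\int_0^{(1-Q)_+}v^{k/2-1}
\langle H(\beta+z,v),\nabla^2L(z)\rangle\,\diff v\,\diff z\,\diff A .
\end{align*}
\end{lemma}

\Proof
Let $\varphi$ be a smooth probability density supported in $(1/2,2)$, and put $\Phi(s):=\frac12\int_s^\infty\varphi$. Fix $v>0$ and write $S=A^{-1}$. Then
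$$
\nabla_A\{(\det A)^{-1/2}\varphi(Q+v)\}
=\tfrac12\nabla_z^2\{(\det A)^{-1/2}\Phi(Q+v)\},
$$
since both sides equal $-(\det A)^{-1/2}\{\frac12\varphi(Q+v)S+\varphi'(Q+v)Szz^\top S\}$. Put
$$
q(z):=\int w(A)(\det A)^{-1/2}\Phi(Q+v)\,\diff A ,
$$
which is smooth and compactly supported. Integration by parts in $A$ yields
$$
\int G(A)(\det A)^{-1/2}\varphi(Q+v)\,\diff A=\tfrac12\{(\Delta q)I-\nabla^2q\}.
$$
Apply Lemma \ref{lem:div}, multiply by $v^{k/2-1}$, and integrate over $v>0$. After the substitution $s=Q+v$ on the left, we obtain
\begin{equation}
\int\varphi(s)\Psi(s)\,\diff s
=-\frac12\iiint\frac{w(A)\,v^{k/2-1}\Phi(Q+v)}{(\det A)^{1/2}}
\langle H,\nabla^2L\rangle\,\diff v\,\diff z\,\diff A ,
\label{eq:smoothed}
\end{equation}
where
$$
\Psi(s):=\iint_{Q<s}\nabla L(z)^\top G(A)\,h(\beta+z,s-Q)\,
\frac{(s-Q)^{k/2-1}}{(\det A)^{1/2}}\,\diff z\,\diff A .
$$
The substitution $z=s^{1/2}A^{1/2}x$ shows that $\Psi$ is continuous on $(0,\infty)$.

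Now let the support of $\varphi$ shrink to $\{1\}$. The left side of (\ref{eq:smoothed}) tends to $\Psi(1)$. On the right, $\Phi(s)\to\frac12 1_{\{s<1\}}$ for $s\neq1$. Since $H$ is bounded, dominated convergence applies.
\qed

\noindent{\bf Proof of Theorem \ref{thm:main}.}\quad
{\it Step 1: reduction to the unit sphere.}
Let $\rho:=|\varepsilon|$. We condition on $\rho$ in case (i) and on $\varepsilon$ in case (ii), and write $E'$ for the conditional expectation. If $\rho=0$, then $\delta=b$. Otherwise, since $h(\rho b,\rho^2v)=\rho h(b,v)$, we may replace $(\beta,\varepsilon,L)$ by $(\beta/\rho,\varepsilon/\rho,L(\rho\,\cdot))$ and assume $\rho=1$.

Put $g:=\kappa G(A)h(b,v)$. By convexity and $0\leq\omega\leq1$,
$$
L(\delta-\beta)-L(z)\leq\omega(X)\{L(z+g)-L(z)\}.
$$
Both sides are bounded, because they vanish unless $A\in\K$.

In case (i), $\varepsilon$ is uniform on the unit sphere. In case (ii), the triple $(A,z,v)$ computed from $(OX,\varepsilon)$ equals the one computed from $(X,O^\top\varepsilon)$. By the invariance in Lemma \ref{lem:weight}, we may again take $\varepsilon$ uniform on the unit sphere when we compute the expectation of the right side. Given $X$, the vector $A^{1/2}X^\top\varepsilon=A^{-1/2}z$ then has density proportional to $(1-|x|^2)^{k/2-1}$ on the unit ball, and $v=1-Q$. With (\ref{eq:weight}), this gives
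\begin{equation}
E'[L(\delta-\beta)-L(z)]\leq c_1\int\{L(z+g)-L(z)\}\,\diff\mu
\label{eq:reduction}
\end{equation}
for a constant $c_1>0$.

Assume for the moment that $L$ is smooth and convex. The integral in (\ref{eq:reduction}) is $J_1+J_2$, where
$$
J_1:=\int\nabla L(z)^\top g\,\diff\mu,\qquad
J_2:=\int\{L(z+g)-L(z)-\nabla L(z)^\top g\}\,\diff\mu .
$$
We estimate both in terms of
$$
u(z):=(1+\tau-|z|^2)_+ .
$$
If $A\in\K$ and $Q\leq1$, then $|z|^2\leq1+\|A-I\|\leq3/2$. Hence, on the support of $\mu$,
\begin{equation}
\tau^2-\|A-I\|^2\leq\tau-\|A-I\|\leq u(z),
\label{eq:geometry}
\end{equation}
and $1+|b|^2$ lies between two constant multiples of $1+|\beta|^2$.

{\it Step 2: the first-order term.}
For $v\leq1$ and $d\geq4$, (\ref{eq:H}) gives $\langle H,\nabla^2L\rangle\geq v\,\Delta L/(1+|b|^2)$. By Lemma \ref{lem:first},
$$
J_1\leq-\frac{c\kappa}{1+|\beta|^2}\int\Delta L(z)\int w(A)(1-Q)_+^{k/2+1}\,\diff A\,\diff z .
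$$
Fix $z$ with $u=u(z)>0$. Write $z=|z|e$ with $|e|=1$, and put
$$
A_z:=I+\tau(1-u/2)ee^\top .
$$
Then $\tau-\|A_z-I\|=\tau u/2$ and
$$
1-z^\top A_z^{-1}z=\frac{u(1-\tau/2)}{1+\tau(1-u/2)}\geq\frac u2 .
$$
On $\K$, the function $A\mapsto Q$ has Lipschitz constant at most $4|z|^2\leq6$. So on the ball of radius $\tau u/24$ about $A_z$, we have $w\geq cu^m$ and $1-Q\geq u/4$. This ball has volume $cu^{d(d+1)/2}$. Since $k/2+d(d+1)/2=m/2$, we conclude that
\begin{equation}
J_1\leq-\frac{c\kappa}{1+|\beta|^2}\int u^{3m/2+1}\,\Delta L\,\diff z .
\label{eq:J1}
\end{equation}

{\it Step 3: the remainder.}
For $v\leq1$, we have $|h|^2\leq v^2/(v+|b|^2)\leq1/(1+|b|^2)$. By (\ref{eq:geometry}), there is a constant $C_1$ such that
$$
|g|\leq r(z):=\frac{C_1\kappa\,u(z)^{m-1}}{(1+|\beta|^2)^{1/2}}
$$
on the support of $\mu$.

The $z$-marginal of $\mu$ has a bounded density. This is clear if $k\geq2$. If $k=1$ and $|z|\leq1/2$, then $Q\leq1/2$. If $k=1$ and $|z|>1/2$, change variables to $S=A^{-1}$, which has a bounded Jacobian on $\K$. Then $Q$ is linear in $S$ with gradient of norm $|z|^2>1/4$, so the integral of $(1-Q)^{-1/2}$ is bounded uniformly in $z$.

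Therefore Lemma \ref{lem:remainder} in the appendix gives
$$
J_2\leq C\iint_{|z'-z|\leq2r(z)}|z'-z|^{2-d}\,\Delta L(z')\,\diff z'\,\diff z .
$$
For small $\kappa$ we have $r\leq u/12$. The function $u$ has Lipschitz constant less than $3$. Thus $|z'-z|\leq2r(z)$ implies $u(z')\geq u(z)/2$, and hence $r(z)\leq2^{m-1}r(z')$. Integrating first over $z$, we find
\begin{equation}
J_2\leq C\int r^2\,\Delta L\,\diff z
\leq\frac{C\kappa^2}{1+|\beta|^2}\int u^{2m-2}\,\Delta L\,\diff z .
\label{eq:J2}
\end{equation}

{\it Step 4: conclusion.}
We have $2m-2\geq3m/2+1$ and $u\leq3/2$. So for $\kappa\leq\kappa_0(n,d,\tau)$, the bounds (\ref{eq:J1}) and (\ref{eq:J2}) and inequality (\ref{eq:reduction}) give
\begin{equation}
E'[L(\delta-\beta)-L(z)]\leq-\frac{c\kappa}{1+|\beta|^2}\int u^{3m/2+1}\,\Delta L\,\diff z .
\label{eq:final}
\end{equation}
By mollification, (\ref{eq:final}) holds for every real-valued convex $L$, with $\Delta L\,\diff z$ read as a nonnegative measure. Indeed, the left side involves $L$ only on a bounded set, and $u^{3m/2+1}$ is $C^2$ with compact support.

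Removing the conditioning proves (\ref{eq:main}). The right side of (\ref{eq:final}) vanishes only if $L$ is harmonic on $\{u>0\}$, and a convex harmonic function is affine. This proves the statement on strictness. If $E|z|<\infty$, then $\delta$ is integrable by (\ref{eq:main}). Applying (\ref{eq:final}) to linear functions of both signs gives $E'[\delta-b]=0$.
\qed

\begin{corollary}
\label{cor:consequences}
Under the assumptions of Theorem \ref{thm:main}, the following hold for every $\beta$.

(i) If $E|z|^2<\infty$ and $P(\varepsilon\neq0)>0$, then $E_\beta\delta=E_\beta b$, and ${\rm Cov}_\beta(b)-{\rm Cov}_\beta(\delta)$ is positive definite.

(ii) If $(\tilde X,\tilde\varepsilon)$ is independent of $(X,\varepsilon)$, then $E_\beta L(\tilde y-\tilde X\delta)\leq E_\beta L(\tilde y-\tilde Xb)$ for every nonnegative convex $L$.
\end{corollary}

\Proof
For (i), take $L(z)=(\xi^\top z)^2$ with $\xi\neq0$. For (ii), condition on $(\tilde X,\tilde\varepsilon)$ and note that $z\mapsto L(\tilde\varepsilon-\tilde Xz)$ is convex.
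\qed

Part (i) does not contradict the Gauss-Markov theorem. The estimator $\delta$ is nonlinear, and it has the same mean as $b$ only after averaging over the design.

\section{Prior distributions independent of the future design}
\label{sec:KL}

In this section $n\geq d$, and $\varepsilon$ and $\tilde\varepsilon$ are independent standard Normal vectors. Known variances can be absorbed into $X$ and $\tilde X$. Under condition (A) we keep the normalization of Section \ref{sec:convex}. Put
$$
W=W(A):=A-(A^{-1}+\tilde X^\top\tilde X)^{-1},\qquad P:=W(I).
$$
Then $0\preceq W\preceq A$, and $P\neq0$ whenever $\tilde X\neq0$. We consider the priors
\begin{equation}
\pi(\beta)=(K+|\beta|^2)^{-\gamma/2},
\label{eq:prior}
\end{equation}
where $K\geq1$ and the exponent $\gamma\in[-1,1]$ depends on $X$. All their posteriors are proper.

\begin{theorem}
\label{thm:KL}
Let $d\geq3$ and assume {\rm (A)}. There are a function $\gamma(X)$ and constants $K\geq1$ and $c_2>0$, determined by the distribution of $X$, such that the prior (\ref{eq:prior}) satisfies
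$$
R_{\rm KL}(p_\pi,\beta;\tilde X)\leq R_{\rm KL}(p_{\rm I},\beta;\tilde X)-\frac{c_2\tr P}{K+|\beta|^2}
$$
for every $\beta$ and every future design $\tilde X$.
\end{theorem}

So $p_\pi$ dominates $p_{\rm I}$ at each nonzero $\tilde X$ for which the risk of $p_{\rm I}$ is finite. It also dominates after averaging over a distribution of $\tilde X$, which need not be known.

We begin with the risk identity of \citet{glx2006} and \citet{kk2008}. Let $\Gamma(X,\beta)$ be the KL risk of $p_\pi$ minus that of $p_{\rm I}$, both conditional on $X$. Let $A_t:=A-(1-t)W$ for $0\leq t\leq1$, and let $\pi_t$ be the convolution of $\pi$ with $N_d(0,A_t)$. Factorizing the likelihoods gives
$$
p_\pi/p_{\rm I}=\pi_0(b^*)/\pi_1(b),
$$
where $b^*\sim N_d(\beta,A-W)$ is the least squares estimator from the pooled sample $(y,\tilde y)$. This holds whatever the rank of $\tilde X$. With $x_t\sim N_d(\beta,A_t)$, it follows that
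$$
\Gamma=E\log\pi_1(x_1)-E\log\pi_0(x_0).
$$
Both $\pi_t$ and the density of $x_t$ solve the heat equation $\partial_t=\frac12\langle W,\nabla^2\rangle$. Hence
\begin{equation}
\Gamma=\int_0^1E\left[\frac{\langle W,\nabla^2\pi_t\rangle}{\pi_t}
-\frac{\nabla\pi_t^\top W\nabla\pi_t}{2\pi_t^2}\right](x_t)\,\diff t .
\label{eq:heat}
\end{equation}
We use (\ref{eq:heat}) only for the priors (\ref{eq:prior}) and for compactly supported priors. For these, $\log\pi_t$ and its derivatives grow at most polynomially, which justifies the differentiation.

\begin{lemma}
\label{lem:conditional}
Let $\ell(\beta):=K+|\beta|^2$. For the prior (\ref{eq:prior}) and $A\preceq2I$,
$$
\ell(\beta)\,\Gamma\leq-\gamma\Big\langle W,I-\frac{2\beta\beta^\top}{\ell(\beta)}\Big\rangle
+C(\gamma^2+|\gamma|K^{-1/2})\tr W ,
$$
where $C$ depends only on $d$.
\end{lemma}

\Proof
Drop the second term of (\ref{eq:heat}). Given $x_t$, let $\theta$ have the posterior distribution for the prior $\pi$ and the covariance $A_t$. With $f:=\frac12\log\ell$,
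$$
\frac{\nabla^2\pi_t}{\pi_t}(x_t)=E\Big[\frac{\nabla^2\pi}{\pi}(\theta)\,\Big|\,x_t\Big],
\qquad
\frac{\nabla^2\pi}{\pi}=-\gamma\nabla^2f+\gamma^2\nabla f\nabla f^\top .
$$
The function $\ell^{1/2}$ is $1$-Lipschitz and at least $1$, so
\begin{equation}
(1+|x-x'|)^{-1}\leq\{\ell(x)/\ell(x')\}^{1/2}\leq1+|x-x'| .
\label{eq:peetre}
\end{equation}
It follows that the conditional density of $\theta-x_t$ with respect to $N_d(0,A_t)$ is at most $C(1+|\theta-x_t|)$. Thus $E|\theta-\beta|^4\leq C$.

Now $\nabla^2f=(I-2\beta\beta^\top/\ell)/\ell$ and $|\nabla f|^2\leq1/\ell$, and the third derivatives of $f$ are bounded by $C\ell^{-3/2}$. By (\ref{eq:peetre}) and the mean value theorem,
$$
E|\nabla f(\theta)|^2\leq\frac{C}{\ell(\beta)},\qquad
E\|\nabla^2f(\theta)-\nabla^2f(\beta)\|\leq\frac{C}{\ell(\beta)^{3/2}} .
$$
The lemma follows from $\ell\geq K$ and $\|W\|\leq\tr W$.
\qed

For a single future observation $W$ has rank one, and the leading term in Lemma \ref{lem:conditional} changes sign with the direction of $\beta$. The next lemma shows that one signed average over training designs removes this difficulty for all $\tilde X$.

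\begin{lemma}
\label{lem:signed}
Let $d\geq3$. There is a smooth function $M$ supported in $\K$ such that
$$
\int M(A)\,\langle W(A),I-2ee^\top\rangle\,\diff A\geq\frac{\tr P}{10}
$$
for every $\tilde X$ and every vector $e$ with $|e|\leq1$. Moreover, $\tr W(A)\leq C\tr P$ on $\K$.
\end{lemma}

\Proof
Put $T:=\tr P$ and $S:=A^{-1}$. The derivative of $W$ in a symmetric direction $F$ is
$$
\partial_FW=WSF+FSW-WSFSW .
$$
On $\K$, the matrices $W$ and $S$ are bounded uniformly in $\tilde X$. So Gronwall's inequality gives $\|W(A)\|\leq C\|P\|\leq CT$. On differentiating repeatedly, every term still contains a factor $W$. Hence all derivatives of $W$ of order at most three are bounded by $CT$ on $\K$.

Let $R:=I-P=(I+\tilde X^\top\tilde X)^{-1}$. Expanding the two inverses in the definition of $W$ gives
$$
W(I+F)=P+(F-RFR)+RFPFR+O(\|F\|^3).
$$
For an orthonormal basis $\{F_j\}$ of the symmetric matrices, $\sum_jF_jPF_j=(P+TI)/2$. Therefore the operator
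$$
\mathcal D:=\tfrac32+\sum_j\partial_{F_j}^2-\partial_I^2
$$
satisfies
$$
(\mathcal DW)(I)=\tfrac32P+R(TI-P)R .
$$
If $p_1,\dots,p_d\in[0,1)$ are the eigenvalues of $P$, in any order, then this matrix has eigenvalues
$$
\lambda_i=\tfrac32p_i+(T-p_i)(1-p_i)^2\geq0 .
$$

Put $T_1:=T-p_1$ and $s:=p_2+p_3\leq T_1$. We have $\lambda_1\leq\frac32p_1+T_1(1-p_1)$ and
$$
\sum_{i>1}\lambda_i\geq\tfrac32T_1+p_1\{(1-p_2)^2+(1-p_3)^2\}\geq\tfrac32T_1+\tfrac12p_1(2-s)^2 .
$$
Subtracting, and using $p_1T_1\geq p_1s$, we get
$$
\sum_{i>1}\lambda_i-\lambda_1\geq\tfrac12T_1+\tfrac12p_1(1-s)^2\geq\frac T8 .
$$
For the last inequality, note that $s\leq1/2$ if $T_1\leq1/2$, and $T\leq3T_1$ otherwise. Since the order of the eigenvalues is arbitrary,
$$
\langle(\mathcal DW)(I),I-2ee^\top\rangle\geq\sum_i\lambda_i-2\max_i\lambda_i\geq T/8 .
$$

Finally, let $w_0$ be a smooth probability density supported in a ball of radius $r_0<\tau$ about $I$, and put $M:=\mathcal Dw_0$. Integration by parts and the bounds on the derivatives give
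$$
\int MW\,\diff A=\int w_0\,\mathcal DW\,\diff A=(\mathcal DW)(I)+O(r_0T),
$$
uniformly in $\tilde X$. It remains to take $r_0$ small.
\qed

\noindent{\bf Proof of Theorem \ref{thm:KL}.}\quad
Take $\gamma(X):=\kappa\,\omega(X)M(A)$, with $\kappa>0$ so small that $|\gamma|\leq1$. Then $\Gamma=0$ unless $A\in\K$. Average Lemma \ref{lem:conditional} over $X$. By (\ref{eq:weight}) and Lemma \ref{lem:signed} with $e=\beta/\ell(\beta)^{1/2}$,
$$
\ell(\beta)\,E\,\Gamma(X,\beta)\leq
\kappa\Big\{-\frac{c_0}{10}+C(\kappa+K^{-1/2})\Big\}\tr P .
$$
The factor in braces is negative for small $\kappa$ and large $K$.
\qed

\section{Necessity of the conditions on the dimension}
\label{sec:necessity}

The results of this section need neither (A) nor (B). Both proofs follow the method of \citet{blyth1951}. They use the standard fact that on $\R$ and $\R^2$ there are smooth compactly supported functions $\chi_j$ with
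\begin{equation}
0\leq\chi_j\leq1,\qquad\chi_j\to1\ \mbox{pointwise},\qquad\int|\nabla\chi_j|^2\to0 .
\label{eq:cutoff}
\end{equation}

In the first theorem we let the loss vary with the parameter. It is chosen so that the problem concentrates near a hyperplane, which reduces the effective dimension from $d$ to $d-1$.

\begin{theorem}
\label{thm:three}
Let $d\leq3$ and $\varepsilon\sim N_n(0,\sigma^2I)$ with $\sigma>0$ known. Assume $E|z|^{4+\alpha}<\infty$ for some $\alpha>0$. Let $\xi\neq0$, and let $\delta_\xi$ be an estimator of $\xi^\top\beta$ such that
$$
E_\beta L(\delta_\xi-\xi^\top\beta)\leq E_\beta L(\xi^\top b-\xi^\top\beta)
$$
for all $\beta$ and all convex $L:\R\to[0,\infty)$. Then $\delta_\xi=\xi^\top b$ almost surely for every $\beta$.
\end{theorem}

\Proof
After a linear change of coordinates, $\xi^\top\beta=\beta_1$. Write $b=(t,x)$ and $z=(\zeta,\eta)$, where $t,\zeta\in\R$ and $x,\eta\in\R^{d-1}$. Let $V:=(X,y-Xb)$. The distribution of $(V,z)$ does not depend on $\beta$ and is invariant under $z\mapsto-z$. Since $(V,b)$ determines the data, we can write $\delta_\xi=t+a/2$ with $a=a(V,b)$.

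Let $\psi$ be a convex function with $\psi''(s)=(1+|s|)^{-1-\alpha}$, and let
$$
B(p,q):=\psi(p)-\psi(q)-\psi'(q)(p-q)\geq0 .
$$
At the parameter value $\beta$, use the loss $L(s)=B(\beta_1+2s,\beta_1)$. With $p:=t+\zeta$ and $q:=t-\zeta=\beta_1$, the hypothesis reads
\begin{equation}
E_\beta B(p+a,q)\leq E_\beta B(p,q).
\label{eq:hyp}
\end{equation}
Integrate this against $\chi(\beta_2,\dots,\beta_d)^2\diff\beta$, where $\chi=\chi_j$ is as in (\ref{eq:cutoff}) on $\R^{d-1}$, and $\chi=1$ if $d=1$. Both integrals are finite, because
$$
\int B(q+2\zeta,q)\,\diff q=2\zeta^2\int\psi''<\infty .
$$

For fixed $(V,z)$, change the variable of integration from $\beta$ to $b$. Then add the same inequality with $z$ replaced by $-z$, which interchanges $p$ and $q$ and leaves $a(V,b)$ unchanged. With $\chi_\pm:=\chi(x\pm\eta)$ and $\Lambda:=\psi'(p)-\psi'(q)$, we obtain $E\int J\,\diff b\leq0$, where $E$ is over $(V,z)$ and
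$$
J:=\chi_-^2B(p+a,p)+\chi_+^2B(q+a,q)+(\chi_-^2-\chi_+^2)\Lambda a .
$$

We bound $J$ from below, uniformly in $a$. Suppose that $\chi_-\geq\chi_+$ and $\chi_->0$, and put $\vartheta:=1-\chi_+^2/\chi_-^2\in[0,1]$. Then
$$
J\geq\chi_-^2\{B(p+a,p)+\vartheta\Lambda a\}.
$$
The expression in braces is minimized when $\psi'(p+a)=(1-\vartheta)\psi'(p)+\vartheta\psi'(q)$. At this minimum, $p+a$ lies between $p$ and $q$. On that interval $\psi''\geq(1+|t|+|\zeta|)^{-1-\alpha}$, so the minimum is at least $-\frac12\vartheta^2\Lambda^2(1+|t|+|\zeta|)^{1+\alpha}$. Since $\chi_-^2\vartheta^2\leq4(\chi_--\chi_+)^2$,
$$
J\geq-Z,\qquad Z:=2(\chi_--\chi_+)^2\Lambda^2(1+|t|+|\zeta|)^{1+\alpha}.
$$
By symmetry the same bound holds when $\chi_+>\chi_-$. It is trivial when $\chi_+=\chi_-=0$.

We always have $|\Lambda|\leq2/\alpha$. For $|t|>2|\zeta|+1$, we also have $|\Lambda|\leq C|\zeta||t|^{-1-\alpha}$. Hence
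$$
\int\Lambda^2(1+|t|+|\zeta|)^{1+\alpha}\,\diff t\leq C(1+|\zeta|)^{2+\alpha}.
$$
Moreover, $\int(\chi_--\chi_+)^2\diff x\leq4|\eta|^2\int|\nabla\chi|^2$. Thus
$$
E\int Z\,\diff b\leq C\,E(1+|z|)^{4+\alpha}\int|\nabla\chi_j|^2\longrightarrow0 .
$$
(If $d=1$, then $Z=0$.) As $j\to\infty$, the nonnegative functions $J+Z$ converge pointwise to $B(p+a,p)+B(q+a,q)$. By Fatou's lemma, the limit has integral zero. Since $\psi$ is strictly convex, $a(V,b)=0$ for almost every $(V,b)$. Given $V$, the vector $b$ has a Lebesgue density, so the theorem follows.
\qed

The second theorem adapts an argument of \citet{bgx2008} to random designs.

\begin{theorem}
\label{thm:two}
In the Normal model of Section \ref{sec:KL}, let $d\leq2$ and $E\tr A<\infty$. For each $\tilde X$, the predictive density $p_{\rm I}$ is admissible under the risk (\ref{eq:KL}).
\end{theorem}

\Proof
The risk of $p_{\rm I}$ is the finite constant $\frac12E\log\det(I+\tilde XA\tilde X^\top)$. Suppose that $\hat p$ has no larger risk at any $\beta$. Take the prior $\pi=\chi_j^2$ from (\ref{eq:cutoff}). Let $p_j$ be its predictive density and let $m_j(y|X):=\int p(y|X,\beta)\chi_j(\beta)^2\diff\beta$.

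Integrate (\ref{eq:heat}) against $\pi$. The first term vanishes because $\int\nabla^2\pi_t=0$. By the Cauchy-Schwarz inequality, $\int|\nabla\pi_t|^2/\pi_t\leq4\int|\nabla\chi_j|^2$. Therefore
\begin{align*}
E\int m_j\,D(p_j\|\hat p)\,\diff y
&=\int\{R_{\rm KL}(\hat p,\beta;\tilde X)-R_{\rm KL}(p_j,\beta;\tilde X)\}\,\pi\,\diff\beta\\
&\leq-E\int\Gamma\,\pi\,\diff\beta
\ \leq\ 2\,E(\tr A)\int|\nabla\chi_j|^2\longrightarrow0 .
\end{align*}
By dominated convergence, $m_j$ has a positive limit and $p_j\to p_{\rm I}$ pointwise. Fatou's lemma and the lower semicontinuity of $D$ give $\hat p=p_{\rm I}$ almost everywhere.
\qed

\section{Application to independently sampled covariates}
\label{sec:application}

Suppose that the rows of $X$ are independent with a known density.

\begin{example}
\rm
If the density is bounded below on some ball, then (A) holds. Indeed, we can choose a matrix of rank $d$ with all rows in the open ball, and $X\mapsto A$ is a submersion there. If the ball is centered at the origin, then (B) holds with $U=\{A:A\succ CI\}$ for large $C$. This covers nonsingular Normal covariates and covariates uniform on a cube about the origin.
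\end{example}

\begin{example}
\rm
Consider the model with an intercept, $y=\beta_0{\bf 1}+X\beta+\varepsilon$, with $n\geq d+2$. Suppose again that the density is bounded below on some ball, located anywhere. Let the columns of $O_1$ be an orthonormal basis of ${\bf 1}^\perp$. Then $O_1^\top y=O_1^\top X\beta+O_1^\top\varepsilon$ is of the form (\ref{eq:model}), and its least squares estimator is the usual slope estimator. The density of $O_1^\top X$ is bounded below near zero, so (B) holds. Hence four or more slopes can be improved under all convex losses, for every error distribution.
\end{example}

\begin{example}
\rm
Let the rows be $N_d(0,n^{-1}I)$, with $n>d\geq4$. Any known covariance matrix can be reduced to this one. With $\tau=1/2$, the estimator (\ref{eq:delta}) becomes
\begin{align*}
\delta=b+\kappa'\,&(\det A)^{(n+d+1)/2}\,e^{n\tr(A^{-1})/2}\,
\big(\tfrac14-\|A-I\|^2\big)_+^{n+d^2-1}\\
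&\times\{\tr(A-I)I-(A-I)\}\,\frac{vb}{v+|b|^2},
\end{align*}
for any sufficiently small $\kappa'>0$, depending only on $n$ and $d$.
\end{example}

For Normal covariates, the two questions of the introduction have exact answers.

\begin{corollary}
Let the covariates be $N_d(0,\Sigma)$ with known nonsingular $\Sigma$, let the errors be standard Normal, and let $n\geq d+4$.

(i) An estimator not almost surely equal to $b$ can be at least as good as $b$ under all convex losses if and only if $d\geq4$.

(ii) A prior depending only on $X$ can dominate the uniform prior under the KL risk at every $\tilde X\neq0$ if and only if $d\geq3$.
\end{corollary}

\Proof
Each diagonal entry of $A$ is a multiple of the reciprocal of a $\chi^2_{n-d+1}$ variable. Hence $E(\tr A)^s<\infty$ for $0<s<5/2$, which gives the moment conditions of Section \ref{sec:necessity}. Now combine Theorems \ref{thm:main}, \ref{thm:KL}, \ref{thm:three} and \ref{thm:two}.
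\qed

\section{Conclusions and discussions}

With a random design of known distribution, the improvement by shrinkage need not be tied to a loss function or to a future design. From dimension three, one prior improves the predictive density at all future designs. From dimension four, one estimator improves on least squares under all convex losses. When $E|z|<\infty$, the theorem of \citet{strassen1965} gives an interpretation of the second result. For each $\beta$, the least squares error is distributed as the error of $\delta$ plus an additional noise with conditional mean zero.

Both constructions differentiate with respect to the random covariance matrix $A$, and the heat equation turns these derivatives into second derivatives in space. The use of the ancillary $A$ as a resource goes back to \citet{brown1990}. The factor $b/(v+|b|^2)$ is a form of the one in \citet{stein1956}. The use of the residual sum of squares to cover all spherically symmetric errors is known for quadratic loss; see \citet{bs2012}.

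Some knowledge of the design distribution is needed for Theorem \ref{thm:main}. Suppose that the covariates are centered Normal with unknown covariance, the errors are Normal with unknown variance, and $b$ has finite variance. Then $(X^\top X,X^\top y,y^\top y)$ is complete and sufficient. An estimator satisfying (\ref{eq:main}) is unbiased and has no larger variance, so it equals $b$.

Our theorems concern dominance in finite samples. The constants were not optimized, the gains guaranteed by the proofs are small, and we do not claim that the new procedures are admissible. We have not determined the largest possible uniform gain. Discrete designs, and designs violating the moment conditions of Section \ref{sec:necessity} in low dimensions, also remain open here.

\appendix
\section{A bound for the remainder of a convex function}

The following lemma bounds the remainder of a convex function by its Laplacian, with no assumption on its growth.

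\begin{lemma}
\label{lem:remainder}
Let $d\geq3$, let $L$ be smooth and convex on $\R^d$, and let $|g|\leq r$. Then
$$
L(z+g)-L(z)-\nabla L(z)^\top g\leq C\int_{|x|\leq2r}|x|^{2-d}\,\Delta L(z+x)\,\diff x ,
$$
where $C$ depends only on $d$.
\end{lemma}

\Proof
We may assume $r>0$. The function $F(x):=L(z+x)-L(z)-\nabla L(z)^\top x$ is convex and nonnegative, and $F(0)=0$. By Jensen's inequality, $F(g)$ is at most the mean of $F$ over the ball of radius $r$ about $g$. Since $F\geq0$, this is at most $2^d$ times its mean over the ball of radius $2r$ about $0$.

Let $\sigma_d$ be the area of the unit sphere. By the divergence theorem, the mean of $F$ over the sphere of radius $s\leq2r$ about $0$ equals
$$
\frac1{\sigma_d}\int_0^st^{1-d}\int_{|x|<t}\Delta F\,\diff x\,\diff t
\leq\frac1{(d-2)\sigma_d}\int_{|x|\leq2r}|x|^{2-d}\,\Delta F\,\diff x .
$$
Averaging over $s$ completes the proof.
\qed

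\end{document}
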